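\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\numero}[1]{\refstepcounter{section}
\begin{center}{\bf \thesection .\ #1}\end{center}}
\newcommand{\subnumero}[1]{\begin{center}{\em #1}\end{center}}
\newcommand{\eop}{\hfill $\Box$\vspace{.1in}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\cc}{{\bf C}}
\newcommand{\qq}{{\bf Q}}
\newcommand{\zz}{{\bf Z}}
\newcommand{\pp}{{\bf P}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Xx}{{\cal X}}
\newcommand{\Yy}{{\cal Y}}
\newcommand{\delbar}{\overline{\partial}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Higher Kodaira-Spencer classes and the topology of projective families}

The Kodaira-Spencer map on the cohomology of a smooth projective family is
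computed at one point of the base, but it is tied in both directions to the
global topology. If it is nonzero somewhere, the monodromy is infinite. If it is
zero everywhere, the monodromy is finite.

Simpson \cite{Si} found an invariant which survives in the second case. The
tangent space $W$ of the base acts on the nonabelian Dolbeault cohomology
$Hom(X_{Dol},T)$ of the fiber $X$. When the primary invariants of this action
vanish there is a secondary one, defined on $\bigwedge^2W$. His main theorem
(\cite{Si}, Theorem 7.1) computes it when $T$ is the complexified $2$-sphere and
$X$ is the blow-up of a moving point $P$ on a surface $Z$ with $H^1(Z,\Oo)=0$.
The answer is dual to the evaluation of holomorphic $2$-forms at $P$. He
expected, but did not prove, that this class is the value at $P$ of a Hodge
component of a global topological obstruction.

The purpose of this paper is to extend that theorem to all orders and to all
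smooth projective $Z$, and to establish the relation with topology for arbitrary
families. There is a class $\kappa_p$ on $\bigwedge^pW$ for each $p$, and we
prove the following.

\smallskip

\noindent
---For the blow-up of a point on any $Z$ of dimension $d\geq 2$, we compute every
$\kappa_p$ with coefficients in the complexified $\pp^{d-1}$ (Theorem
\ref{main}). We also find the exact order at which the Dolbeault homotopy type
first detects the motion of a general point (Theorem \ref{order}). If
$H^1(Z,\Oo)=0$, it is the least positive degree of a holomorphic form on $Z$.

\noindent
---For any family, a map from the fiber which extends over the $k$-skeleton of
the base has no Kodaira-Spencer obstruction up to order $k$. If the monodromy on
cohomology is trivial, the whole action of $W$ is a pullback of the topological
fibration (Theorem \ref{global}). This contains the formula Simpson expected.

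\noindent
---Conversely, for any family, the primary and secondary classes of the homotopy
type vanish generically if and only if the family is rationally trivial over the
$2$-skeleton of an \'etale open set of the base (Theorem \ref{converse}). For a
projective base and trivial monodromy there is a criterion in all orders, in terms
of the cohomology ring of the total space (Theorem \ref{ring}).

\noindent
---The secondary class is nonzero along the two-dimensional fibers of the period
map of Kunev surfaces (Theorem \ref{kunev}). These are minimal surfaces, and a
classical counterexample to the Torelli theorem.

\smallskip

These results have limits. We don't prove Theorem \ref{converse} in orders
$\geq 3$; its validity in all orders would imply an open case of the generalized
Hodge conjecture (Proposition \ref{ghc}). At special points $P$ the holomorphic
forms alone don't decide whether the action is trivial, as an example in the
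appendix shows. Finally, we only treat coefficients $T$ with unipotent
fundamental group.

In \S\S 1--2 we define the classes by means of differential graded algebras and
compare them with those of \cite{Si}. Sections 3 and 4 contain the general
theorems, and \S 5 specializes to complexified projective spaces. The results on
our examples are stated in \S 6 and proved in \S 7.

Here is the earlier work which seems closest. The use of differential forms is
suggested in \cite{Si}, and the stack formalism is developed further in
\cite{Si2}. Voisin \cite{Vo} used the same family of blown-up regular surfaces,
and the same quadratic relation between divisors, to show that the decomposition
theorem need not be multiplicative over any Zariski open set. First-order
variation of homotopy goes back to Carlson-Clemens-Morgan \cite{CCM} and Navarro
Aznar \cite{Na2}; see Magalh\~aes \cite{Ma} for obstructions attached to a single
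variety. Fixed part theorems for nonabelian $H^1$ are in Katzarkov-Pantev
\cite{KP} and Esnault-Kerz \cite{EK}. Our Hodge-theoretic tools are formality
\cite{DGMS} \cite{NT} and Morgan's mixed Hodge theory \cite{Mo}, in the functorial
form of Cirici-Horel \cite{CH}.

\subnumero{Notation}

Varieties are smooth, connected and quasiprojective over $\cc$. Cohomology has
complex coefficients unless otherwise indicated. For a projective variety it is
identified with Dolbeault cohomology by the Hodge decomposition. Throughout,
$f:\Xx\rightarrow S$ is a smooth projective morphism with connected fibers, and
for $s\in S$ we put
$$
X=f^{-1}(s),\qquad W=T_sS,\qquad \Lambda=\textstyle\bigwedge W^{\ast},
$$
with $W^{\ast}$ in degree $1$.

An {\em algebra} is a commutative differential graded algebra in degrees $\geq 0$,
over $\qq$ or $\cc$. A {\em ring} is an algebra with zero differential. We write
$A_{\qq}(V)$ and $A(V)$ for Sullivan's polynomial forms with rational and complex
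coefficients, and $A_{Dol}(V)=(A^{\ast,\ast}(V),\delbar)$. We use the standard
theory of Sullivan algebras \cite{Su} \cite{Hal}. In particular, whether a map
from a Sullivan algebra lifts through a surjection depends only on its homotopy
class.

\numero{Basic remarks about families of algebras}

Let $R$ be a connected algebra, meaning that $R^0$ is the ground field. Put
$R_k=R/R^{>k}$. A {\em family} over $R$ is an $R$-algebra $B$ which is free as a
graded $R$-module. Put $B_k=B\otimes_RR_k$, and call $A=B_0$ the {\em fiber}. For
$p\geq 1$ the kernel of $B_p\rightarrow B_{p-1}$ is the square-zero ideal
$R^p\otimes A$. A morphism of families is an {\em equivalence} if it is a
quasi-isomorphism on fibers; it is then one on every $B_k$. Families joined by a
chain of equivalences are {\em equivalent}.

Let $N$ be a Sullivan algebra and $\rho:N\rightarrow A$ a morphism. We say that
$\rho$ is {\em fixed to order $k$} if it lifts to $B_k$. For a vector space $U$
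put
$$
\Pi_j(U)=H^{-j}\,Der_{\rho}(N,U\otimes A),
$$
and write $\Pi_j$ when $U$ is the ground field. We have $\Pi_j(U)=U\otimes\Pi_j$
if $U$ is finite dimensional or $N$ is finitely generated.

Suppose given a lift of $\rho$ to $B_{p-1}$. Lift it further to a map of graded
algebras $\tilde\rho:N\rightarrow B_p$. Then $d\tilde\rho-\tilde\rho d$ is a
closed derivation into $R^p\otimes A$. Its class
$$
\kappa_p\in\Pi_{p-1}(R^p)
$$
vanishes if and only if the given lift extends to $B_p$. This construction
commutes with equivalences and with base change $R\rightarrow R'$.

The family is {\em trivial to order $k$} if a minimal model $M\rightarrow A$ is
fixed to order $k$, that is, if there is an equivalence
$R_k\otimes M\rightarrow B_k$. In that case every $\rho$ is fixed to order $k$.
It is {\em trivial} if this holds for all $k$. When $R$ and $B$ are rings, passing
to cohomology shows that triviality to order $k$ means that $B_k\rightarrow A$ has
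a multiplicative section.

\begin{lemma}
\label{indep}
Suppose $R$ is a finite dimensional ring and $B$ is trivial to order $p$. Then
every lift of a minimal model $M\rightarrow A$ to $B_{p-1}$ has $\kappa_p=0$.
\end{lemma}
{\em Proof:}
Choose an equivalence $R_p\otimes M\rightarrow B_p$. Up to homotopy the given lift
factors through a map $u:M\rightarrow R_{p-1}\otimes M$, and it suffices to lift
$u$. The reduction $u_0:M\rightarrow M$ is a quasi-isomorphism, hence an
automorphism. The $R$-linear extension of $uu_0^{-1}$ is a unipotent automorphism
of $R_{p-1}\otimes M$. Its logarithm is $\theta=\sum r_i\otimes\theta_i$, where
the $r_i$ run over a basis of $R^1\oplus\ldots\oplus R^{p-1}$. The $\theta_i$ are
closed derivations of $M$, because $d_R=0$. The same formula therefore defines a
closed derivation of $R_p\otimes M$, and $\exp(\theta)u_0$ lifts $u$.
\eop

\numero{The higher Kodaira-Spencer maps}

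The {\em Kodaira-Spencer family} of $f$ at $s$ is
$$
B=\left(A^{0,\ast}\bigl(X,\textstyle\bigwedge^{\ast}(\Omega^1_{\Xx}|_X)\bigr),
\ \delbar\right).
$$
It is a family over $\Lambda$ with fiber $A=A_{Dol}(X)$. Indeed, a $C^{\infty}$
splitting of the cotangent sequence identifies $B$ with $\Lambda\otimes A$. The
differential becomes $\delbar+\sum t_i\alpha_i$, where the $t_i$ are a basis of
$W^{\ast}$ and the $\alpha_i$ are contractions with Kodaira-Spencer forms.
Restriction gives a commutative square
\begin{equation}
\label{square}
\begin{array}{ccc}
A_{Dol}(S)&\rightarrow&A_{Dol}(\Xx)\\
\downarrow&&\downarrow\\
\Lambda&\rightarrow&B.
\end{array}
\end{equation}
The left arrow evaluates forms of type $(a,0)$ at $s$ and kills the others.

For $\rho:N\rightarrow A$ together with a lift of order $p-1$, the class of \S 1
is a linear map
$$
\kappa_p:\textstyle\bigwedge^pW\rightarrow\Pi_{p-1},
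$$
which we call the {\em $p$-th Kodaira-Spencer map}.

We often use the following Leray-Hirsch remark. If $H(B)\rightarrow H(A)$ is onto,
then cocycles lifting a basis of $H(A)$ form a basis of $H(B_k)$ over $\Lambda_k$
for each $k$. Thus $H(B)$ is a family of rings, and $H(B_k)=H(B)_k$.

\subnumero{Comparison with stacks}

In \cite{Si}, \S 5, the action of $W$ is defined by the fiber sequence
$$
X_{UDol}=K(TX/X,1)\rightarrow\Yy=K((T\Xx|_X)/X,1)\rightarrow K(W,1).
$$
The functions on the nerve of a vector bundle $V$ form the symmetric algebra on a
cosimplicial module whose normalization is $V^{\ast}[-1]$. By this and GAGA, the
cochain algebras $R\Gamma(-,\Oo)$ of these three stacks are
$A\leftarrow B\leftarrow\Lambda$.

Let $T$ be a connected very presentable $n$-stack with unipotent $\pi_1$, in other
words a finite tower of principal $K(\Oo,i)$-fibrations. For such $T$ one may
replace $X_{Dol}$ by $X_{UDol}$ (\cite{Si}, \S 3). There is a finitely generated
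Sullivan algebra $N$ such that the space of maps from any stack ${\cal F}$ to $T$
is the space of maps $N\rightarrow R\Gamma({\cal F},\Oo)$ \cite{To}. So $\rho$ is
a point of $Hom(X_{Dol},T)$. By \cite{BL}, $\Pi_j$ is the $j$-th homotopy group at
this point (for $j=1$, its Lie algebra).

Choose a basis of $W$, indexed by $\{1,\ldots,r\}$. For a subset $I$ let $W_I$ be
the coordinate subspace, and put $B(I)=B\otimes_{\Lambda}\bigwedge W_I^{\ast}$.
Each $B(I)$ maps onto the limit of the $B(J)$ for $J\subsetneq I$. Hence
\begin{equation}
\label{holim}
B_k=\lim_{|I|\leq k}B(I)\simeq\holim_{|I|\leq k}B(I).
\end{equation}
The basis also gives a map from the torus $K(\zz^r,1)$ to $K(W,1)$. A vector group
and the lattice spanned by a basis have the same cohomology in any algebraic
representation. So the pullback of $\Yy$ to the $I$-th coordinate subtorus has
cochain algebra $B(I)$, and its pullback $\Yy_k$ to the $k$-skeleton has cochain
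algebra $B_k$. Therefore {\em $\rho$ is fixed to order $k$ if and only if the map
$X_{UDol}\rightarrow T$ extends to $\Yy_k$}. The secondary class of \cite{Si},
\S 4, is the obstruction to passing from $\Yy_1$ to $\Yy_2$. For the coefficients
used there, we check in \S 5 that it equals $\kappa_2$ up to sign.

\numero{Local and global classes}

For a variety $V$ with good compactification $\overline V$, Deligne's splitting
\cite{De2} gives
\begin{equation}
\label{split}
H^n(V)=\bigoplus I^{a,b}\cong\bigoplus_aGr_F^aH^n(V)
=\bigoplus_aH^{n-a}(\overline V,\Omega^a(\log)).
\end{equation}
For $u\in H^p(S)$, let $u^{(p)}$ be its component in $F^p=\bigoplus_bI^{p,b}$.
This is a logarithmic $p$-form; if $S$ is projective it is the $(p,0)$-part of
$u$. Define
$$
ev_s:H^{\ast}(S)\rightarrow\Lambda,\qquad ev_s(u)=u^{(p)}(s).
$$

\begin{proposition}
\label{hodge}
In the $\infty$-category of algebras there is a natural transformation
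$h:A(V)\rightarrow A_{Dol}(V)$, which on cohomology is (\ref{split}) followed by
restriction to $V$. It is an equivalence if $V$ is projective.
\end{proposition}
{\em Proof:}
This combines three known facts. Navarro Aznar \cite{Na} attaches functorially to
$(\overline V,V)$ a commutative algebra in mixed Hodge complexes. Its underlying
complex algebra is naturally equivalent to $A(V)$, and its $Gr_F$ is
$R\Gamma(\overline V,\bigoplus\Omega^a(\log)[-a])$. Next, the functor from bounded
complexes of mixed Hodge structures to mixed Hodge complexes, which only reindexes
the weights, is an equivalence of symmetric monoidal $\infty$-categories
(\cite{CH}, Theorem 5.4, refining results of Beilinson and Drew). Finally, the
splitting $I^{a,b}$ is functorial and compatible with tensor products. It thus
gives a monoidal isomorphism from the forgetful functor to $Gr_F$. Apply this
isomorphism to Navarro Aznar's algebra, restrict from $\overline V$ to $V$, and
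take the filtered colimit over the compactifications.
\eop

We use $h$ to identify $A(X)$ with $A_{Dol}(X)$. Let $S^{(k)}$ be the $k$-skeleton
of a triangulation of $S$ having $s$ as a vertex.

When the monodromy on $H^{\ast}(X)$ is trivial, $H^{\ast}(\Xx)$ is a free
$H^{\ast}(S)$-module, and its quotient by $H^{>0}(S)$ is the cohomology of any
fiber \cite{De1}. In this case let $R$ be the minimal model of $S$ and
$B^{\rm top}=R\otimes M$ the relative minimal model of $f$. Then $M$ is the minimal
model of a fiber (\cite{Hal}, \S 20). The classes $\kappa_p^{\rm top}$ of the
family $B^{\rm top}$ depend only on the topology of $f$.

\begin{theorem}
\label{global}
(A)\, Let $f$ be arbitrary. If $\rho:N\rightarrow A(X)$ lifts up to homotopy to
$A(f^{-1}S^{(k)})$, then $\rho$ is fixed to order $k$ in the Kodaira-Spencer
family.
\newline
(B)\, Suppose the monodromy on $H^{\ast}(X)$ is trivial. For every $s$ there is a
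morphism $\nu_s:R\rightarrow\Lambda$, inducing $ev_s$ on cohomology, and an
equivalence
$$
B^{\rm top}\otimes_R\Lambda\rightarrow B.
$$
Consequently $\kappa_p=\nu_s(\kappa_p^{\rm top})$ for every $p$, every
$\rho:N\rightarrow M$, and every lift of $\rho$ to $B^{\rm top}_{p-1}$. Moreover
$H(B)=H^{\ast}(\Xx)\otimes_{H^{\ast}(S)}\Lambda$.
\end{theorem}
{\em Proof:}
For (A) we use affine subvarieties in place of skeleta, an idea familiar from the
work of Beilinson and Nori. Choose \'etale coordinates $z_1,\ldots,z_r$ centered
at $s$ on an affine neighborhood. Shrink it so that the subvarieties
$S_I=\{z_i=0,\ i\notin I\}$ are connected. The union $S'$ of the $S_I$ with
$|I|\leq k$ is affine of dimension $\leq k$. Although singular, it has the homotopy
type of a complex of dimension $\leq k$ \cite{Ham}. Its inclusion in $S$ can
therefore be deformed into $S^{(k)}$, keeping $s$ fixed. Since $f$ is a fiber
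bundle, $\rho$ lifts to $A(f^{-1}S')$.

The Kodaira-Spencer family of $f^{-1}S_I\rightarrow S_I$ is $B(I)$. By Proposition
\ref{hodge}, (\ref{square}) and (\ref{holim}) we obtain
$$
N\rightarrow A(f^{-1}S')\rightarrow\holim_{|I|\leq k}A(f^{-1}S_I)
\rightarrow\holim_{|I|\leq k}A_{Dol}(f^{-1}S_I)\rightarrow B_k.
$$
Its component at $I=\emptyset$ is $\rho$. This proves (A).

For (B), compose $h$ with (\ref{square}). This gives a homotopy commutative square
from $R\rightarrow B^{\rm top}$ to $\Lambda\rightarrow B$. As $R$ is cofibrant and
$R\rightarrow B^{\rm top}$ is a cofibration, it can be made strictly commutative.
We get $\nu_s$ and a morphism of families
$B^{\rm top}\otimes_R\Lambda\rightarrow B$. Now consider
$$
H^{\ast}(\Xx)=H(B^{\rm top})\rightarrow H(M)\rightarrow H(A).
$$
The first arrow is the quotient by $H^{>0}(S)$. So is the composite, since by
naturality of $h$ it is restriction to $X$. Hence the second arrow is an
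isomorphism, and our morphism is an equivalence. The formula for $\kappa_p$ follows
by base change. The formula for $H(B)$ follows from the Leray-Hirsch remark.
\eop

{\bf Remark:} Suppose $S$ is simply connected and $N$ is finitely generated. Then
$R^1=0$. Choose $\tilde\rho$ with values in $B^{\rm top}_{p+1}$. The
$R^{p+1}$-component of the identity $[d,\,d\tilde\rho-\tilde\rho d]=0$ says that
$\kappa_p^{\rm top}\in R^p\otimes\Pi_{p-1}$ is a cocycle. So $\kappa_p$ is obtained
by applying $ev_s$ to a topological obstruction class in
$H^p(S)\otimes\Pi_{p-1}$.

\numero{The converse}

Say that $f$ is {\em rationally trivial} over a connected subcomplex $K\subset S$
if the minimal model $M\rightarrow A_{\qq}(X)$ of a fiber lifts up to homotopy to
$A_{\qq}(f^{-1}K)$. For $K=S^{(k)}$ this is independent of the triangulation.

\begin{theorem}
\label{converse}
Let $f$ be any smooth projective family and let $k=1$ or $2$. The following are
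equivalent:
\newline
(i)\, the Kodaira-Spencer family is trivial to order $k$ at a Zariski dense set of
points of $S$;
\newline
(ii)\, there is an \'etale morphism $S'\rightarrow S$, with $S'$ nonempty, such that
the pulled-back family is rationally trivial over the $k$-skeleton of $S'$.
\end{theorem}
In particular, if $\dim S\leq 2$, the action of $W$ is generically trivial exactly
when the family is rationally trivial over an affine \'etale open set.

\medskip

\noindent
{\em Proof:}
Theorem \ref{global}(A) shows that (ii) implies (i). Assume (i). At the given
points $H(B_1)\rightarrow H(A)$ is onto. So the connecting map
$H(A)\rightarrow W^{\ast}\otimes H(A)$, which is the usual Kodaira-Spencer map,
vanishes. By density the Hodge filtration is flat. The monodromy then preserves a
lattice and the Hodge metric, so it is finite. Pass to a finite cover to make it
trivial.

We need the following fact: {\em if $u\in H^p(S,\qq)$ has $u^{(p)}=0$, then $u=0$
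when $p=1$, and $u$ vanishes on a nonempty Zariski open set when $p=2$.} For $p=1$,
the real class $u$ lies in $I^{0,1}$, so it is zero. For $p=2$ it lies in
$I^{0,2}\oplus I^{1,1}\oplus I^{1,2}$. Its image in the graded piece of weight $3$
is real of type $(1,2)$, hence zero. Thus $u$ has weight $2$, and being real it has
type $(1,1)$. By semisimplicity it comes from a rational $(1,1)$-class on a
compactification, which is a divisor class.

Take $R$, $M$ and $B^{\rm top}$ over $\qq$. Since $X$ is formal \cite{DGMS}
\cite{Su}, we may compute $\Pi_j(U)$ using derivations into
$U\otimes H^{\ast}(X,\qq)$. As $H^{\ast}(X,\qq)$ is finite dimensional, these form
the complex of linear maps from a fixed complex to $U$. Hence
$\Pi_j(U)=Hom(E_j,U)$, naturally in $U$, for certain vector spaces $E_j$. Write the
differential of $B^{\rm top}$ as
$$
D=d_R+d_M+\theta_1+\theta_2+\ldots,\qquad\theta_i:M\rightarrow R^i\otimes M.
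$$

{\em Order one.} Let $U\subset R^1$ be the image of
$\kappa_1^{\rm top}=[\theta_1]:E_0\rightarrow R^1$. A derivation
$\psi:M\rightarrow R^1\otimes M$ of total degree $0$ has a locally nilpotent
$R$-linear extension. Conjugating $D$ by $\exp\psi$ changes $\theta_1$ by
$\pm[d_M,\psi]$. So we may assume that $\theta_1$ has values in $U\otimes M$. The
$R^2$-component of $D^2=0$ is
$$
(d_R\otimes1)\theta_1+\theta_1^2+[d_M,\theta_2]=0.
$$
Taking classes in $Hom(E_0,R^2/\bigwedge^2U)$ gives $d_RU\subset\bigwedge^2U$.

Suppose $U\neq0$. Let $u\in U$ be a nonzero element of lowest level in the Sullivan
filtration of $R^1$. Then $d_Ru$ lies in the exterior square of the part of $U$ of
strictly lower level, so $d_Ru=0$. By (i) and Theorem \ref{global}(B),
$\nu_s(u)=0$ for a dense set of $s$. Thus $u^{(1)}=0$, so $u$ is exact and hence
zero. This contradiction shows that $U=0$, and $\theta_1=0$.

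{\em Order two.} Now $\kappa_2^{\rm top}=[\theta_2]:E_1\rightarrow R^2$. The
equation $(d_R\otimes1)\theta_2+[d_M,\theta_3]=0$ shows that its values $u$ are
cocycles. By (i), Lemma \ref{indep} and Theorem \ref{global}(B), they satisfy
$u^{(2)}=0$. Since $H^2(S,\qq)$ is finite dimensional, they all become exact on one
Zariski open set. Base change to the minimal model of that set, and call it $R$
again. Then $\kappa_2^{\rm top}=d_R\circ\lambda$ for some
$\lambda:E_1\rightarrow R^1$. Represent $\lambda$ by a $d_M$-closed derivation
$\psi:M\rightarrow R^1\otimes M$ of total degree $0$. The map $\exp(-\psi)$ gives a
lift of order one, with obstruction $[\theta_2-(d_R\otimes1)\psi]=0$.

Thus $B^{\rm top}$ is trivial to order $k$. Polynomial forms on the simplicial
complex $S^{(k)}$ vanish in degrees $>k$. So the restriction map from $B^{\rm top}$
to the forms over $S^{(k)}$ factors through $B_k^{\rm top}$. This gives (ii).
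\eop

For the next result, suppose that $S$ is projective and that the monodromy on
$H^{\ast}(X)$ is trivial. Let $\Omega=\bigoplus H^0(S,\Omega^p_S)$, considered as
the quotient of $H^{\ast}(S)$ by the classes of type $(a,b)$ with $b>0$. Then
$$
\Hh=H^{\ast}(\Xx)\otimes_{H^{\ast}(S)}\Omega
$$
is a family of rings over $\Omega$, and $H(B)=\Hh\otimes_{\Omega}\Lambda$.

\begin{theorem}
\label{ring}
In this situation the following are equivalent, for any $k\geq1$:
\newline
(i)\, $B$ is trivial to order $k$ at a Zariski dense set of points;
\newline
(ii)\, $B$ is trivial to order $k$ at every point;
\newline
(iii)\, the family of rings $\Hh$ is trivial to order $k$.
\newline
When they hold, $B_{k+1}$ is equivalent to the family of rings $H(B)_{k+1}$ at
every point.
\end{theorem}
{\em Proof:}
Each of the three conditions implies that $\Hh\otimes_{\Omega}\Lambda$ is trivial
to order $k$ for a dense set of $s$. From this we deduce (iii) and the last
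assertion. Together these give (ii), hence (i).

Suppose $j\leq k$, and that we have a multiplicative section
$H^{\ast}(X)\rightarrow\Hh_{j-1}$ preserving Hodge types. Its obstruction lies in
$\Omega^j\otimes\Pi_{j-1}$. By Lemma \ref{indep} this vector-valued form vanishes
at a dense set of points, so it is zero. Using a bigraded minimal model \cite{NT},
and the homogeneous component of a primitive, we get a section to $\Hh_j$ which
again preserves types. By induction there is such a section to $\Hh_k$. This
proves (iii).

Put $p=k+1\geq2$. Let $J\subset H^{\ast}(S)$ be the ideal spanned by the types
$(a,b)$ such that $a+b\geq2$, and $b>0$ or $a\geq p$. Then $H^{\ast}(S)/J$ is the
fiber product over $\cc$ of $\Omega_k$ and $\cc\oplus H^{0,1}(S)$. Our section, and
the complex conjugate of its reduction to $\Hh_1$, combine into a multiplicative
section
$$
H^{\ast}(X)\rightarrow H^{\ast}(\Xx)/JH^{\ast}(\Xx).
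$$
Let $\Hh'\subset H^{\ast}(\Xx)$ be the inverse image of its range. It is a family
of rings over $C=\cc\oplus J$, and $\Hh'\otimes_CH^{\ast}(S)=H^{\ast}(\Xx)$.

Let $Q\rightarrow C$ be a bigraded minimal model, with differential of bidegree
$(0,1)$. Its generators have bidegrees $(a,b)$ with $a\geq0$ and $a+b\geq2$, where
$b$ may be negative.

{\bf Claim:} a generator $v$ with $a\leq p$ has $b\geq1$, or else is a cocycle of
bidegree $(p,0)$.

If $dv=0$, then $v$ represents a nonzero element of $J$ and the claim holds.
Otherwise $dv$ contains a monomial with at least two factors. The claim applies to
these by induction on total degree. Either all of them have second degree $\geq1$,
or one has bidegree $(p,0)$. In the latter case the others have first degree $0$,
hence second degree $\geq2$. In both cases $b+1\geq2$, which proves the claim.

Since $\Lambda_p$ lives in bidegrees $(a,0)$ with $a\leq p$, it follows that a
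bigraded morphism $Q\rightarrow\Lambda_p$ is determined by its effect on
cohomology.

For projective $V$ put $K(V)=\ker\partial\subset A_{Dol}(V)$. By the
$\partial\delbar$-lemma, the natural maps
$A_{Dol}(V)\leftarrow K(V)\rightarrow H^{\ast}(V)$ are bigraded quasi-isomorphisms,
and the second is onto \cite{DGMS} \cite{NT}. Choose a relative Sullivan model
$Q\rightarrow Q'\rightarrow\Hh'$. Lift $Q\rightarrow H^{\ast}(S)$ to a bigraded map
into $K(S)$. Then lift $Q'\rightarrow H^{\ast}(\Xx)$ compatibly into $K(\Xx)$. By
(\ref{square}) we get compatible maps $Q\rightarrow\Lambda$ and $Q'\rightarrow B$.
By the previous paragraph, $Q\rightarrow\Lambda_p$ equals the composite
$Q\rightarrow C\rightarrow\Lambda_p$. So we have morphisms of families
$$
B_p\leftarrow Q'\otimes_Q\Lambda_p\rightarrow\Hh'\otimes_C\Lambda_p=H(B)_p.
$$
The right one is an equivalence because $\Hh'$ is free over $C$. Hence every class
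in the fiber of $Q'$ comes from $H(Q')=\Hh'$, and the left arrow sends it to its
restriction to $X$. So the left arrow is an equivalence too.
\eop

\numero{The complexified projective spaces}

For $c\geq2$ let $T=\pp^{c-1}\otimes\cc$ be the fiber of the $c$-th power map
$K(\Oo,2)\rightarrow K(\Oo,2c)$. For $c=2$ this is the complexified $2$-sphere of
\cite{Si}. The algebra $N$ has generators $x,y$ of degrees $2$ and $2c-1$, with
$dy=x^c$. A point $\rho$ gives a class $\eta=[\rho(x)]$ with $\eta^c=0$, and every
such class arises. The derivations vanishing on $x$ form a subcomplex. This gives
an exact sequence
\begin{equation}
\label{iota}
H^{2-p}(X)\stackrel{c\eta^{c-1}}{\longrightarrow}H^{2c-p}(X)
\stackrel{\iota}{\longrightarrow}\Pi_{p-1}\longrightarrow H^{3-p}(X).
\end{equation}

\begin{lemma}
\label{leading}
Suppose $H(B)\rightarrow H(A)$ is onto. Then $\rho$ is fixed to order $p-1$ if and
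only if $\eta$ lifts to a class $\tilde\eta\in H^2(B)$ with
$\tilde\eta^c\in\Lambda^{\geq p}H(B)$. The classes $\kappa_p$ of the lifts of
$\rho$ are exactly the $-\iota(o)$, where $o$ is the image of such an
$\tilde\eta^c$ in $\Lambda^p\otimes H^{2c-p}(X)$.
\end{lemma}
{\em Proof:}
By the Leray-Hirsch remark, cocycles of $B_k$ lift to cocycles of $B$. Given a lift
of $\rho$ to $B_{p-1}$, lift the image of $x$ to a cocycle $\tilde x\in B$, and the
image of $y$ to any $\tilde y\in B$. Put $\tilde\eta=[\tilde x]$. The cocycle
$r=\tilde x^c-d\tilde y$ lies in $\Lambda^{\geq p}B$ and represents $\tilde\eta^c$.
The derivation defining $\kappa_p$ sends $x$ to $0$ and $y$ to $-r$.

Conversely, represent a given $\tilde\eta$ by a cocycle $\tilde x$ reducing to
$\rho(x)$. Solve $d\tilde y=\tilde x^c$ in $B_{p-1}$, and add a cocycle to
$\tilde y$ so that it reduces to $\rho(y)$.
\eop

In the notation of \S 2, the class of $r$ in $H^{2c}(\Yy_p,\Yy_{p-1};\Oo)$ is the
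relative obstruction to lifting $\tilde\eta:\Yy_p\rightarrow K(\Oo,2)$ to $T$. Its
image under $\iota$ is thus the obstruction cochain on the $p$-cells of the torus.
For $c=p=2$ this identifies $\kappa_2$ with Simpson's class, up to sign.

\begin{corollary}
\label{formula}
Suppose the monodromy on $H^{\ast}(X)$ is trivial. Extend $\eta$ to
$\tilde\eta\in H^2(\Xx)$. Using a basis of $H^{\ast}(\Xx)$ over $H^{\ast}(S)$, write
$\tilde\eta^c=\sum o_j$ with $o_j\in H^j(S)\otimes H^{2c-j}(X)$. If $ev_s(o_j)=0$
for $j<p$, then $\rho$ has a lift of order $p-1$ with
$$
\kappa_p=-\iota\,ev_s(o_p).
$$
If also $c=\dim X$, then for every $\omega\in H^p(\Xx)$,
$$
\int_Xev_s(o_p)\wedge\omega=ev_s\,f_{\ast}(\tilde\eta^c\omega).
$$
\end{corollary}
{\em Proof:}
Combine Lemma \ref{leading} with the formula for $H(B)$ in Theorem \ref{global}.
For the last equality, use that $f_{\ast}$ is $H^{\ast}(S)$-linear; the $o_j$ with
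$j>p$ contribute nothing for reasons of degree.
\eop

For $c=p=2$ this is the formula expected in \cite{Si}, \S 7. It also provides the
connection with zero-cycles which is left open there. Suppose $c=\dim X$, that
$\tilde\eta$ is a combination of divisors, and that its self-intersection is
represented by a combination $\sum n_i\sigma_i$ of sections of $f$. Then
$f_{\ast}(\tilde\eta^c\omega)=\sum n_i\sigma_i^{\ast}\omega$. For holomorphic
$\omega$, this is the form which Mumford \cite{Mu} attaches to a family of
zero-cycles.

{\bf Remark:} Let $c=2$ and $\dim W=2$, and write $x,y$ for their images in $A$.
In the proof of Lemma \ref{leading}, expand
$\tilde x=x+\sum t_ia_i+t_1t_2a_{12}$ and $\tilde y=y+\sum t_iy_i$. The equations
become
$$
\delbar y=x^2,\quad\delbar a_i=\alpha_ix,\quad
\delbar a_{12}=\alpha_2a_1-\alpha_1a_2,\quad\delbar y_i=\alpha_iy-2xa_i,
$$
and $\kappa_2$ is represented by $\alpha_1y_2-\alpha_2y_1+2a_1a_2-2xa_{12}$. This
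makes explicit the quadruple Massey product $\{\eta,\eta,\alpha_1,\alpha_2\}$
anticipated in the introduction of \cite{Si}.

\numero{Our examples}

Let $Z$ be any projective variety of dimension $d\geq2$, and put $H=H^{\ast}(Z)$.
Let $\Xx$ be the blow-up of the diagonal in $Z\times Z$, with $f$ the first
projection to $S=Z$. The fiber $X$ over $P$ is the blow-up of $Z$ at $P$, with
exceptional divisor $E$, and $W=T_PZ$.

Let $\delta=\sum\delta_p\in\Lambda\otimes H$ be the image of the class of the
diagonal under $ev_P\otimes1$. Thus $\delta_0$ is the class of a point, and
$$
\delta_p:\textstyle\bigwedge^pW\rightarrow H^d(Z,\Omega_Z^{d-p})
$$
is, up to sign, Serre dual to the evaluation
$H^0(Z,\Omega^p_Z)\rightarrow\bigwedge^pT^{\ast}_PZ$. Extend $ev_P$ linearly to a
map $\Lambda\otimes H\rightarrow\Lambda$.

\begin{theorem}
\label{main}
Let $T=\pp^{d-1}\otimes\cc$, and let $\rho$ be a point of $Hom(X_{Dol},T)$ with
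$\eta=m[E]+\xi$, where $\xi\in H^2(Z)$ and $m\neq0$. For
$a\in W^{\ast}\otimes H^1(Z)$ put
$$
\Phi(a)=(-m)^d\delta-\bigl(\xi+a-ev_P(\xi+a)\bigr)^d,
$$
with components $\Phi_j(a)\in\Lambda^j\otimes H^{2d-j}(Z)$. Then $\rho$ is fixed to
order $p-1$ if and only if some $a$ satisfies $\Phi_j(a)=0$ for all $j<p$. The
classes $\kappa_p$ are exactly the $\iota\,\Phi_p(a)$ for these $a$.

In particular, suppose $H^1(Z,\Oo)=0$ and $\xi$ has type $(1,1)$. Then $\rho$ is
fixed to order $p-1$ if and only if all holomorphic forms of degrees
$1,\ldots,p-1$ vanish at $P$. In that case
$$
\kappa_p=(-m)^d\,\iota\,\delta_p,
$$
and this is nonzero if and only if some holomorphic $p$-form is nonzero at $P$.
\end{theorem}

Theorem 7.1 of \cite{Si} is the case $d=p=2$ of the second paragraph, with $\xi$ a
multiple of an ample class. On an irregular surface, with the same $\xi$, a
correction appears. By hard Lefschetz there is a unique $a$ with
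$2\xi a=m^2\delta_1$. It lies in $W^{\ast}\otimes H^1(Z,\Oo)$, and
$$
\kappa_2=\iota(m^2\delta_2-a^2).
$$

The next theorem treats all coefficients at once. Say that {\em $H^1$ splits off}
if $H=\bigwedge H^1(Z)\otimes H'$ for some subring $H'$. This is automatic if
$H^1(Z,\Oo)=0$. Put $p(Z)=1$ if $H^1$ doesn't split off. Otherwise let $p(Z)$ be
the least positive degree of a holomorphic form which is not a sum of products of
holomorphic $1$-forms, and let $p(Z)=\infty$ if there is no such form.

\begin{theorem}
\label{order}
The Kodaira-Spencer family is trivial to every order $k<p(Z)$ at every point $P$.
If $p(Z)$ is finite, it is not trivial to order $p(Z)$ at a general point. If
moreover $H^1(Z,\Oo)=0$, it is trivial to order $p(Z)$ at $P$ exactly when all
holomorphic $p(Z)$-forms vanish at $P$.
\end{theorem}

So for a regular surface, the action on the homotopy type is trivial exactly at the
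base points of the canonical system, and Simpson's class is the only obstruction.
For a hypersurface of degree $\geq d+2$ in $\pp^{d+1}$ we have $p(Z)=d$. Hence the
first nonzero class can have arbitrarily high order.

The same family shows what is at stake in extending Theorem \ref{converse}.

\begin{proposition}
\label{ghc}
Suppose $Z$ has no holomorphic forms of positive degree, so that the
Kodaira-Spencer family is trivial everywhere. If $\Xx\rightarrow Z$ is rationally
trivial over some nonempty \'etale open set, then $H^{>0}(Z)$ is supported on a
divisor.
\end{proposition}

The conclusion is the generalized Hodge conjecture in coniveau one for $Z$.

Our second example involves no blowing up. Let $C_1,C_2$ be smooth plane cubics
meeting transversally, with equations $F_1,F_2$. Let $l$ range over an affine plane
of linear forms not containing $0$. Let $S$ be the open set where the line
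$L=\{l=0\}$ meets $C_1\cup C_2$ in six distinct points. Adjoining $\sqrt{lF_1}$ and
$\sqrt{lF_2}$ and normalizing gives a smooth family $\Xx\rightarrow S$ of bidouble
covers of $\pp^2$. The fibers are {\em Kunev surfaces}: they are minimal of general
type, with $p_g=K^2=1$ and $q=0$. The period map is known to be constant on this
family \cite{Ca} \cite{Us}.

\begin{theorem}
\label{kunev}
At every point of $S$ there is a class $\eta\in H^{1,1}(X)$ with $\eta^2=0$ whose
secondary Kodaira-Spencer class $\bigwedge^2W\rightarrow H^2(X)/(\eta)$, with
coefficients in the complexified $2$-sphere, is nonzero.
\end{theorem}

\numero{The calculation}

We begin with the blow-ups. Let $R$ be a finite dimensional connected ring and
$\epsilon:H\rightarrow R$ a morphism, extended linearly to $R\otimes H$. Let
$\delta_{\epsilon}\in R\otimes H$ be the image of the class of the diagonal. By
Poincar\'e duality, the annihilator of $\ker\epsilon$ in $R\otimes H$ is
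$R\delta_{\epsilon}$. So $\delta_{\epsilon}$ is the only element of degree $2d$
which is killed by $\ker\epsilon$ and reduces to the class of a point. With $e$ of
degree $2$, put
$$
\Hh_{\epsilon}=(R\otimes H)[e]\big/\bigl(e\cdot\ker\epsilon,\
(-e)^d+\delta_{\epsilon}\bigr)
=(R\otimes H)\oplus Re\oplus\ldots\oplus Re^{d-1}.
$$
This is a family of rings with fiber $H^{\ast}(X)$.

The standard presentation of the cohomology of a blow-up (see the appendix of
\cite{Ke}) describes $H^{\ast}(\Xx)$ by the same relations with $R=H$, except that
the last one has the further terms $c_i(Z)(-e)^{d-i}$ for $0<i<d$. Therefore
$$
H^{\ast}(\Xx)\otimes_{H,\epsilon}R=\Hh_{\epsilon}
\quad\mbox{whenever $\epsilon$ kills the Chern classes of $Z$.}
$$
This applies to $H\rightarrow\Omega$ and to $ev_P$. The monodromy is trivial, so
Theorem \ref{global} gives $H(B)=\Hh_{ev_P}$.

\subnumero{Proof of Theorem \ref{main}}

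Every lift of $\eta$ to $H^2(B)$ can be written
$$
\tilde\eta=me+\tilde\xi+v,\qquad\tilde\xi=\xi+a-ev_P(\xi+a),
$$
with $a\in W^{\ast}\otimes H^1(Z)$ and $v\in\Lambda^2$. As $ev_P(\tilde\xi)=0$, we
have $e\tilde\xi=0$. Hence
$$
(me+\tilde\xi)^d=m^de^d+\tilde\xi^d=-\Phi(a),
$$
and $\tilde\eta^d\equiv-\Phi(a)+d\cdot v\eta^{d-1}$ modulo $\Lambda^{\geq3}$. The
coefficient of $e^{d-1}$ in the last expression is $d\cdot m^{d-1}v$. So for
$p\geq3$, the condition of Lemma \ref{leading} forces $v=0$. For $p\leq2$, the term
$v$ affects neither that condition nor $\iota(o)$, by (\ref{iota}). The first
paragraph of the theorem now follows from Lemma \ref{leading}.

In the second paragraph $a=0$ and $ev_P(\xi)=0$. The equation $\eta^d=0$ says that
$\Phi_0=0$, and $\Phi_j=(-m)^d\delta_j$ for $j>0$. By (\ref{iota}), $\iota$ is
injective unless $p=2$. For $p=2$ its kernel is spanned by $\eta^{d-1}$, which does
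not lie in $H$ because $m\neq0$. So $\iota\delta_p\neq0$ whenever $\delta_p\neq0$.
\eop

\begin{lemma}
\label{derivation}
Suppose $\epsilon$ vanishes in degrees $1,\ldots,p-1$, and $\Hh_{\epsilon}$ is
trivial to order $p$. Then each component of $\epsilon:H^p\rightarrow R^p$ extends
to a derivation of $H$ of degree $-p$. Every derivation of $H$ of degree $\leq-2$
is zero; so if $p\geq2$, then $\epsilon$ also vanishes in degree $p$.
\end{lemma}
{\em Proof:}
Modulo $R^{\geq p}$, the presentation of $\Hh_{\epsilon}$ is that of the constant
family. By Lemma \ref{indep}, the obvious section extends to a multiplicative
section of order $p$,
$$
\sigma(u)=u+\sum r_i\phi_i(u),\qquad u\in H^{\ast}(X),
$$
where the $r_i$ are a basis of $R^p$. Each $\phi_i|_H$ is a derivation into
$H^{\ast}(X)$. Since $H$ is a direct summand of the $H$-module $H^{\ast}(X)$,
projecting gives a derivation of $H$. It agrees with $\phi_i$ on $H^p$, where
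$\phi_i$ has scalar values.

For $z\in H^p$ write $\epsilon(z)=\sum r_i\lambda_i(z)$. In $H^{\ast}(X)$ we have
$ze=0$. So $\sigma(z)\sigma(e)=0$, which reads
$$
\lambda_i(z)e+\phi_i(z)e\pm z\phi_i(e)=0.
$$
The last term lies in $H$. Hence $\lambda_i=-\phi_i$ on $H^p$.

The vanishing is Blanchard's argument \cite{Bl}. Let $\phi$ be a derivation of
degree $\leq-2$ and let $\zeta$ be an ample class. Then $\phi(\zeta)$ is a scalar,
and it is zero because $0=\phi(\zeta^{d+1})=(d+1)\phi(\zeta)\zeta^d$. If $z$ is
primitive of degree $j$, we get $\zeta^{d-j+1}\phi(z)=0$. Multiplication by
$\zeta^{d-j+1}$ is injective in degrees $<j$, so $\phi(z)=0$. The class $\zeta$ and
the primitive classes generate $H$, so $\phi=0$.
\eop

\subnumero{Proof of Theorem \ref{order}}

By Theorem \ref{ring}, the first two assertions concern the family
$\Hh=\Hh_{\epsilon}$ for the projection $\epsilon:H\rightarrow\Omega$.

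Note first that $H^1$ splits off if and only if every linear form on $H^1$ extends
to a derivation of degree $-1$. Necessity is clear. For sufficiency, take a basis
$u_i$ of $H^1$ consisting of classes of pure type. Extend the dual basis to
derivations $\partial_i$, which we may take bihomogeneous. Their anticommutators
are derivations of degree $-2$, hence zero. So the $u_i$ and $\partial_i$ make $H$
a Clifford module. It follows that $H=\bigwedge H^1\otimes H'$, where
$H'=\bigcap\ker\partial_i$ is a bigraded subring.

Suppose $\Hh$ is trivial to order one. By Lemma \ref{derivation}, the linear forms
on $H^1$ which kill $H^{0,1}$ extend to derivations. So do their conjugates, hence
$H^1$ splits off. This settles the case $p(Z)=1$.

Now suppose $H^1$ splits off, with $H'$ bigraded as above. Then $p(Z)$ is the least
$p>0$ with $(H')^{p,0}\neq0$, and $p(Z)\geq2$. Let $g$ be the $\Omega$-linear
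automorphism of $\Omega\otimes H$ which fixes $H'$ and sends $u\in H^1$ to
$u-\epsilon(u)$. The map $\epsilon'=\epsilon g$ kills $H^1$ and agrees with
$\epsilon$ on $H'$. By the characterization of $\delta_{\epsilon}$, we have
$g(\delta_{\epsilon'})=\delta_{\epsilon}$. So $g$ induces
$\Hh_{\epsilon'}\cong\Hh_{\epsilon}$. The first positive degree in which
$\epsilon'$ is nonzero is $p(Z)$. Hence $\Hh$ is trivial to all lower orders. By
Lemma \ref{derivation} it is not trivial to order $p(Z)$.

Finally let $H^1=0$ and $p=p(Z)<\infty$. By the last assertion of Theorem
\ref{ring}, $B_p$ is equivalent to $(\Hh_{ev_P})_p$. If $ev_P$ vanishes in degree
$p$, this family is trivial by its presentation. The converse is Lemma
\ref{derivation}.
\eop

\subnumero{Proof of Proposition \ref{ghc}}

Shrink the \'etale open set $S'$ so that it is finite over a Zariski open set on
which $TZ$ is trivial. Let $\epsilon:H\rightarrow H^{\ast}(S')$ be the pullback. The
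cohomology ring of the total space over $S'$ is $\Hh_{\epsilon}$, and by hypothesis
it is a trivial family. Since $H^1=0$, Lemma \ref{derivation} shows inductively
that $\epsilon$ kills $H^{>0}$. Pullback by a finite cover is injective, so
$H^{>0}$ already vanishes on the Zariski open set.
\eop

\subnumero{Proof of Theorem \ref{kunev}}

Let $g_i$ be the involution of $\Xx$ over $S$ which changes the sign of
$\sqrt{lF_i}$ and fixes the other root. The total space $\Xx$ maps to the fixed
nodal K3 surface $Y$ obtained from $\pp^2$ by adjoining $\sqrt{F_1F_2}$. The
$2$-form of $Y$ pulls back to a form $\omega$ which is holomorphic on any smooth
compactification of $\Xx$. It satisfies $g_i^{\ast}\omega=-\omega$, and it spans
$H^{2,0}$ of every fiber. Hence $F^2$ and $F^1=(F^2)^{\perp}$ are flat. So the
primary classes vanish and the monodromy is finite. We may replace $S$ by \'etale
neighborhoods of the given point, and so assume that the monodromy is trivial.

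Choose $a_i\in L\cap C_i$ for $i=1,2$. With a flex as origin of $C_i$, the equation
$2p_i=-a_i$ has four solutions. They differ by $2$-torsion, so at most one is a
flex. Keep three which are not flexes. The tangent $\ell_i$ at such a $p_i$ cuts
out $2p_i+a_i$ on $C_i$, and it meets $L$ only at $a_i$. So $y=\ell_1\cap\ell_2$ is
a point outside $L$. It lies on $C_1$ only if $p_1\in\ell_2$, and for given $p_1$
this happens for at most one $\ell_2$. The same holds with the indices exchanged.
Thus at least three of the nine pairs have $y\notin C_1\cup C_2$. Fix one, and
follow it over an \'etale neighborhood, which we again call $S$.

The map $y:S\rightarrow\pp^2$ is \'etale. Indeed, $L\mapsto(a_1,a_2)$ is \'etale by
transversality, and so is $(p_1,p_2)\mapsto(a_1,a_2)$. When $p_1$ moves, $\ell_1$
rotates to first order about $p_1$, at nonzero speed since $p_1$ is not a flex. As
$y\neq p_1$, the point $y$ then moves along $\ell_2$ at nonzero speed. In the same
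way, moving $p_2$ moves $y$ along $\ell_1$.

The quartic $lF_i$ has two double zeros on $\ell_i$. So after a further \'etale base
change it is a square there, and the inverse image of $\ell_i$ in $\Xx$ is a sum of
two divisors $D_i^++D_i^-$. These are exchanged by $g_i$ and preserved by the other
involution. Put $D_i=D_i^+-D_i^-$. The divisors $D_1^{\pm}$ and $D_2^{\pm}$ meet
transversally along the four sections lying over $y$. With
$\sigma=D_1^+\cap D_2^+$ we get
$$
D_1D_2=\sigma-g_1\sigma-g_2\sigma+g_1g_2\sigma,\qquad
f_{\ast}(D_1D_2\,\omega)=4\sigma^{\ast}\omega.
$$

Let $\zeta$ be the pullback of the class of a line. Put $\tilde\eta=D_1+D_2+n\zeta$,
with $n\in\cc$ chosen so that $\eta=\tilde\eta|_X$ has square zero. Each of $D_1^2$,
$D_2^2$, $\zeta^2$, $D_1\zeta$, $D_2\zeta$ is fixed by $g_1$ or by $g_2$. Its product
with $\omega$ therefore has zero direct image. Hence
$$
f_{\ast}(\tilde\eta^2\omega)=8\sigma^{\ast}\omega.
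$$
This form is nonzero at our point, since $y$ is \'etale and avoids the branch curve
of $Y$. Now apply Corollary \ref{formula} with $c=p=2$; here $o_1=0$ because
$H^3(X)=0$. The functional $\int_X(\cdot)\wedge\omega$ kills $\eta$, so it is
defined on $H^2(X)/(\eta)$. Its value on $\kappa_2$ is $-8(\sigma^{\ast}\omega)(s)$,
which is nonzero.
\eop

\numero{APPENDIX: A base point of the holomorphic forms}

Suppose $H^1(Z,\Oo)=0$. By Theorem \ref{main}, if the Kodaira-Spencer family of the
blow-up at $P$ is trivial, then all holomorphic forms of positive degree vanish at
$P$. By Theorem \ref{order} the converse holds for surfaces. It fails in dimension
three.

\begin{proposition}
There is a simply connected projective threefold $Z$, and a point $P$ at which all
holomorphic forms of positive degree vanish, such that the Kodaira-Spencer family
of the blow-up at $P$ is not trivial.
\end{proposition}
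{\em Proof:}
Let $Y$ be a projective K3 surface and $C\subset Y$ a smooth curve. Let $Z$ be the
blow-up of $Y\times\pp^1$ along $C\times\{0\}$, with exceptional divisor $D$. Up to
scalars, the only holomorphic form of positive degree on $Z$ is the pullback
$\omega$ of the $2$-form of $Y$.

Take local coordinates $(v,z_2)$ on $Y$ with $C=\{v=0\}$ and $\omega=dv\wedge dz_2$,
and a coordinate $z_3$ on $\pp^1$. In the chart $v=z_1z_3$ we have $D=\{z_3=0\}$ and
$$
\omega=(z_3\,dz_1+z_1\,dz_3)\wedge dz_2.
$$
Let $P$ be the origin, so that $\omega(P)=0$. Then
$H(B)=\Lambda\otimes H^{\ast}(X)$ as a ring.

Choose a metric on $\Oo(D)$, and let $\tau$ be the canonical section. Put
$$
\beta=\delbar\partial\log\|\tau\|^2,\qquad
\gamma=\omega\wedge\partial\log\|\tau\|^2
$$
on $Z-D$. The form $\beta$ extends smoothly and represents a nonzero multiple of
$[D]$. The form $\gamma$ extends smoothly because $\omega$ pulls back to zero on
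$D$. We have
$$
\delbar\gamma=\beta\omega,\qquad\omega^2=\gamma\omega=0,\qquad
\gamma(P)=dz_1\wedge dz_2\wedge dz_3\neq0.
$$
Map these forms into $B$ by the second projection $\Xx\rightarrow Z$. Let $x\in B$
be a cocycle representing $e$. The product $x\omega$ is exact, since $\omega(P)=0$.

Suppose $B$ were trivial. Then it would be formal, because $A$ is. We could then
choose primitives $g,g',g''$ of $\beta\omega,\ \omega^2,\ x\omega$ such that both
cocycles
$$
g\omega-\beta g'\qquad\mbox{and}\qquad gx-\beta g''
$$
are exact. Indeed, finding such data is an extension problem along a relative
Sullivan algebra. Its solvability is invariant under quasi-isomorphism, and it is
solvable in a ring.

Write $g=\gamma+u$. Both $u$ and $g'$ are cocycles, and the first condition says
that $[u][\omega]=[\beta][g']$. The classes $[\omega]$ and $[\beta]$ are linearly
independent. Comparing components in $\Lambda^3\otimes H^2(X)$ shows that $[u]$ has
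no component in $\Lambda^3\otimes H^0(X)$.

Now restrict to the Kodaira-Spencer family of the exceptional divisor of $\Xx$,
whose cohomology is $\Lambda[e]/(e^3)$. On that divisor the two projections to $Z$
agree, so forms coming from $Z$ are replaced by their images under the left arrow
of (\ref{square}). Thus $\beta$ goes to $0$, $\gamma$ goes to $\gamma(P)$, and $[u]$
goes into $\Lambda^1e$. The class of $gx-\beta g''$ therefore restricts to
$\gamma(P)e$ modulo $e^2$. This is nonzero, contradicting the second condition.
\eop

\end{document}
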